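# Spectral Unfolding of Quasiperiodic and Random-Matrix Spectra: When the Unfolding Parameter Drops Out, and How Fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unfolding used for the Ammann–Beenker tight-binding Hamiltonian, in which the integrated density of states (IDOS) is interpolated through every $m$-th of $n$ levels. For arbitrary spectra with a continuous IDOS, we prove that a spacing distribution independent of $m$ for $1\ll m\ll n$ forces the IDOS to be absolutely continuous. For linear interpolation, and for cubic splines under a small-gap condition, we give a necessary and sufficient criterion. We then determine the distortion at finite $m$ for random-matrix spectra with any Dyson index. It has a universal shape and is of exact order $m^{-2}\log m$. Cubic splines broaden the distribution and linear interpolation narrows it, while an explicit blend of the two reduces the error to $O(m^{-2})$.

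Schreiber, Grimm, Römer and Zhong [1], continuing [2], studied the nearest-neighbour hopping Hamiltonian on octagonal patches of the Ammann–Beenker tiling. They unfolded its spectrum by a cubic spline through every $m$-th level. Within numerical precision, the integrated level-spacing distribution (ILSD) $I(s)$ did not depend on $m$ for $4\le m\le30$ and was that of the Gaussian orthogonal ensemble (GOE). Others have reported a log-normal law without unfolding, and a crossover to the GOE as the unfolding is varied [3]. Grimm and Römer [4] later avoided unfolding by using ratios of consecutive spacings, and again found GOE behaviour. All of this is numerical.

In the present paper we ask when the ILSD is independent of $m$, and how large the remaining dependence is. Artefacts of local unfolding have been examined numerically [5] and, for uncorrelated levels, analytically [6]. The rigorous random-matrix results known to us unfold with a limiting density that is given in advance [7]. Here the unfolding function is built from the levels themselves, as in [1]. We do not prove that the Ammann–Beenker spectrum has GOE correlations. Theorems 1 and 2 do not assume this, and the two corollaries state it as a hypothesis.

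Let $E_0<\dots<E_n$ be the levels in a bounded energy window. Divide the $n$ gaps into blocks of $m$, with the last block absorbing the remainder, and call the ends of the blocks knots. The function $N_{\rm av}$ takes the value $i$ at each knot $E_i$, and the unfolded spacings are $s_i=N_{\rm av}(E_{i+1})-N_{\rm av}(E_i)$. We consider the family
$$N_{\rm av}=(1-\theta)\,(\text{natural cubic spline})+\theta\,(\text{linear interpolant}),\qquad 0\le\theta\le1 .$$
The spline unfolding of [1] corresponds to $\theta=0$.

Let block $k$ have length $h_k$ and chord slope $a_k$. The slopes $\sigma_k$ of the spline at the knots satisfy
$$\lambda_k\sigma_{k-1}+2\sigma_k+(1-\lambda_k)\sigma_{k+1}=3\lambda_ka_{k-1}+3(1-\lambda_k)a_k,\qquad \lambda_k=\frac{h_k}{h_{k-1}+h_k},\tag{1}$$
with $\lambda=0$ at the first knot and $\lambda=1$ at the last. We write this as $(2+\Lambda)\sigma=3Ba$, with stochastic matrices $\Lambda,B$. At relative position $\tau\in[0,1]$ in block $k$, the derivative of the spline is
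$$6\tau(1-\tau)a_k+(1-\tau)(1-3\tau)\sigma_k+\tau(3\tau-2)\sigma_{k+1}.\tag{2}$$

We regard quantities indexed by $i$ as functions of $t\in[0,1)$, through $i=\lfloor nt\rfloor$. Laws and convergence in measure refer to Lebesgue measure in $t$. Put $w=n(E_{i+1}-E_i)$, and let $A_m$ be the average of $w$ over the block containing $i$. Linear unfolding gives $s=w/A_m$.

A cubic spline is nonlocal, so one extremely narrow cluster of levels can spoil it far away. For some statements with $\theta<1$ we therefore assume:

**(H)** The functions $\log^+(1/w)$ are uniformly integrable as $n\to\infty$.

**Lemma 1.** *For every $c$, on block $k$,*
$$|N_{\rm av}'-c|\le C\sum_r2^{-|r|}|a_{k+r}-c| .$$
*Up to an error $C\varepsilon_T$, where $\varepsilon_T=\sum_r2^{-\max(T,|r|)}a_{k+r}$, the derivative is a continuous function of $\tau$ and $h_{k-T},\dots,h_{k+T}$, homogeneous of degree $-1$ in the lengths. Under (H), $\varepsilon_T/n\to0$ in measure as $T\to\infty$, uniformly in $n$ and $m$.*

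*Proof.* In the series $(2+\Lambda)^{-1}=\sum_{r\ge0}(-1)^r2^{-r-1}\Lambda^r$, the terms with $r\ge T$ contribute at most $2^{-\max(T,|k-l|)}$ to the entry $(k,l)$. Equations (1) and (2) reproduce constants, so the first two claims follow.

By Jensen's inequality, $Y=\log^+(a_k/n)$ is at most the block average of $\log^+(1/w)$. Hence $Y$ is uniformly integrable. The set where $a_{k+r}/n>(3/2)^{\max(T,|r|)}$ for some $r$ has measure at most $C\int Y\,1_{\{Y>T\log(3/2)\}}$. Outside it, $\varepsilon_T/n\le\sum_r(3/4)^{\max(T,|r|)}$. ∎

From now on, the distribution of the levels is assumed to converge to a measure $\nu$ without atoms. Let $Q$ be its quantile function and $q=Q'$. If $\nu$ has a density $\rho$, then $q=1/\rho\circ Q\in(0,\infty)$ almost everywhere. Otherwise $q=0$ on a set of positive measure, because the distribution function of $\nu$ has infinite derivative almost everywhere with respect to the singular part. We call $m=m_n$ *admissible* if $m\to\infty$ and $m/n\to0$.

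This setting covers the Ammann–Beenker Hamiltonian, whose limiting IDOS exists [8]. Each $D_8$ symmetry sector has the same limit: a nontrivial symmetry moves all but a vanishing fraction of the vertices beyond any fixed distance, and so contributes nothing to the normalized moments. One may take any sector and any window in which the IDOS is continuous and the levels are simple.

**Theorem 1.** *Let $P$ be a probability law on $(0,\infty)$, and consider the following statements.*

*(a) For every admissible $m$, the law of the unfolded spacings converges to $P$.*

*(b) The measure $\nu$ is absolutely continuous, the law of $w/q$ converges to $P$, and the local law $A_m\to q$ holds in measure for every admissible $m$.*

*For every $\theta$, (a) implies that $\nu$ is absolutely continuous. If $\theta=1$ or (H) holds, then (a) and (b) are equivalent, and they imply $s-w/q\to0$ in measure for every admissible $m$.*

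Thus agreement of the histograms forces agreement of the individual spacings. The density of states (DOS) $\rho$ need not be bounded or continuous, so spikes are no obstacle. The proof uses a truncation argument familiar from ergodic theory.

**Lemma 2.** *Let $X_n,R_n>0$ with $\limsup\int R_n\le1$. If $X_n$ and $X_nR_n$ converge to the same law on $(0,\infty)$, then $R_n\to1$ in measure.*

*Proof.* Let $(X,R)$ be a subsequential limit in law. Then $\mathbb ER\le1$. Let $f_K$ be the logarithm truncated to $[-K,K]$. The variable $f_K(XR)-f_K(X)$ has mean zero, is at most $R$, and tends to $\log R$ as $K\to\infty$. Fatou's lemma gives $0\le\mathbb E\log R\le\mathbb E(R-1)\le0$. Hence $\log R=R-1$ almost surely, so $R=1$. ∎

*Proof of Theorem 1.* We have $E_{\lfloor nt\rfloor}\to Q(t)$ at the continuity points of $Q$. Hence $w\,dt\to dQ$ vaguely on $(0,1)$. Below, $\epsilon$ avoids the countably many values for which some multiple of $\epsilon$ equals $1$ or is a jump point of $Q$.

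*Absolute continuity.* Suppose that $Z=\{q=0\}$ has positive measure. Up to arbitrarily small measure, $Z$ is exhausted by compact sets $Z'\subset(0,1)$ with $dQ(Z')=0$. For these, $\int_{Z'}w\to0$. So $w\to0$ in measure on $Z$.

Take $m=\lceil\epsilon n\rceil$. Since $Q$ is strictly increasing, the block lengths stay bounded below. Lemma 1 gives $|s|\le C_\epsilon w$, so $s\to0$ in measure on $Z$. Letting $\epsilon\to0$ slowly produces an admissible $m$ for which a positive fraction of the spacings tends to zero. This contradicts (a).

*Linear unfolding.* Given an admissible $m$, put $M=m\lceil\epsilon n/m\rceil$. Away from the two end blocks, $A_M$ converges to the difference quotients of $Q$ on the grid $\epsilon\mathbb Z$. These tend to $q$ almost everywhere as $\epsilon\to0$. So $m$ has an admissible multiple $M$ with $A_M\to q$ in measure.

The blocks are nested, so $\int A_m/A_M=1$. If $w/A_m$ and $w/A_M$ both have limit law $P$, Lemma 2 gives $A_m/A_M\to1$. Hence $A_m\to q$, and $w/q$ has limit law $P$. This proves (a)⇒(b) for $\theta=1$. The converse and the last assertion are immediate.

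*Splines.* Assume (H). Call $m$ *flat* if $a_{k+r}/a_k\to1$ in measure for each fixed $r$. For flat $m$, Lemma 1 with $c=a_k$ gives $s-w/A_m\to0$ in measure, because $w$ and $a_k/n$ are tight. If $m$ is admissible and $A_m\to q$, then $m$ is flat, because translation is continuous in measure. This proves (b)⇒(a) and the last assertion.

Now assume (a) and fix an admissible $m$. The numbers $\Phi_j=\int\log A_{2^j}$ increase with $j$, by Jensen's inequality, and they are bounded, by (H). Choose $J\to\infty$ with $2^{J^2+J}=o(m)$. Some $j\in\{J,2J,\dots,J^2\}$ has $\Phi_{j+J}-\Phi_j\le C/J$. The ratio $R=A_{2^j}/A_{2^{j+J}}$ then satisfies $\int(R-1-\log R)\le C/J$. So $R\to1$ in measure, and $m'=2^j$ is flat.

The multiple of $m'$ constructed above is flat too. By (a), linear unfolding has limit law $P$ along both sequences. Hence $A_{m'}\to q$, and $w/q$ has limit law $P$.

Finally, each $m$-block consists of whole $m'$-blocks up to a fraction $o(1)$. For fixed $K$, therefore, $A_m$ is at least the $m$-block average of $\min(A_{m'},K)$, minus $o(1)$. This average tends to $\min(q,K)$ in $L^1$. Since $K$ is arbitrary, $A_m/A_M\ge1-o(1)$ in measure. As $\int A_m/A_M=1$, we get $A_m\to q$. ∎

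The theorem also determines the statistics without unfolding. The mixture formula below is the familiar one for a varying DOS, but here it follows from independence of $m$ alone.

**Corollary 1.** *Let $\theta=1$ or assume (H). Suppose that (a) holds with $P=P_{\rm GOE}$ in every subwindow, and that $E_n-E_0\to W$. Then the non-unfolded ILSD, in units of the mean spacing, converges to*
$$I_{\rm raw}(s)=\int\rho(E)\,I_{\rm GOE}\big(W\rho(E)s\big)\,dE .$$
*This equals $I_{\rm GOE}$ if and only if $\rho=1/W$ holds $\nu$-almost everywhere. It is never log-normal.*

*Proof.* By (b) in each subwindow, $w/q$ is asymptotically independent of $t$. Multiplying it by $q(t)/W$ gives the formula. Since $\int q\le W$, Lemma 2 gives the criterion for equality. For small $s$ we have $1-I_{\rm GOE}(s)\sim\pi^2s^2/12$ [9], so $1-I_{\rm raw}(s)\ge cs^2$. A log-normal distribution function vanishes faster than any power. ∎

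We turn to the dependence on $m$ for a spectrum with exact random-matrix correlations. The circular ensemble with Dyson index $\beta>0$ has levels $0=x_0<\dots<x_{n-1}<n$, with density proportional to
$$\prod_{i<k}\sin^\beta\frac{\pi(x_k-x_i)}n .$$
We continue it by $x_{j+n}=x_j+n$. The gaps $g_j=x_{j+1}-x_j$ have mean one, and their joint law is invariant under shifts and reflection of the index. For $\beta=1$, the circular orthogonal ensemble (COE), they converge to the bulk spacings of the GOE [9]. We unfold with the knots $x_{km}$ and the periodic spline, so that (1) holds for all $k\in\mathbb Z$.

**Theorem 2.** *Fix $\beta>0$, $\theta\in[0,1]$ and a compactly supported $\varphi\in C^3(\mathbb R)$. As $m\to\infty$, uniformly over multiples $n$ of $m$ with $n\ge m\log m$,*
$$\mathbb E\,\frac1n\sum_{j=0}^{n-1}\varphi(s_j)=\mathbb E\varphi(g_0)+\Gamma(\theta)\,\frac{\log m}{2\beta\pi^2m^2}\,\mathbb E\big[g_0^2\varphi''(g_0)\big]+O(m^{-2}),\tag{3}$$
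*where*
$$\Gamma(\theta)=2-4\theta+\frac{21\sqrt3-34}{5}\,(1-\theta)^2 .$$

The cubic spline has $\Gamma(0)=(21\sqrt3-24)/5\approx2.475$ and acts like multiplicative noise on the spacings. Linear interpolation has $\Gamma(1)=-2$ and acts in the opposite direction. At the unique zero $\theta_*\approx0.527$ of $\Gamma$, the logarithmic term vanishes for all $\beta$ and $\varphi$.

The proof combines two standard tools for log-gases: convexity in the gaps, as in [10], and the loop equation [11]. Put $u_j=x_j-j$. We write $X=\tilde O(y^{-c})$ if for every $p$ one has $\|X\|_p\le C_py^{-c}\log^{C_p}(2y)$. When $y=m$, this is required only for $m\ge m_0(p)$. No constant depends on $n$.

**Lemma 3.**

*(i) For $C^1$ functions $F$ of the gaps, $\operatorname{Var}F\le\beta^{-1}\sum_j\mathbb E|g_j\partial_jF|^2$.*

*(ii) $\|g_j\|_p\le C_p$ and $\|u_r\|_p\le C_p\log(2+|r|)$.*

*(iii) $\|\log g_j\|_2\le C$, and $\|m/x_m\|_p\le C_p$ for $m\ge p^2/\beta$.*

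*Proof.* For a cyclic interval $J$ of indices with $1\le|J|<n$, put $S_J=\sum_{j\in J}g_j$. We have
$$\frac{(\pi/n)^2}{\sin^2(\pi S/n)}=\sum_{l\in\mathbb Z}(S+ln)^{-2}\ge S^{-2}+(n-S)^{-2}.$$
So on the simplex $\sum g_j=n$, the Hessian $\mathcal H$ of minus the log-density is at least $\beta\sum_J(dS_J)^2/S_J^2$. In particular, the law is log-concave. The Brascamp–Lieb inequality [12], $\operatorname{Var}F\le\mathbb E\langle\nabla F,\mathcal H^{-1}\nabla F\rangle$, and Cauchy–Schwarz give
$$\operatorname{Var}F\le\beta^{-1}\mathbb E\sum_J|c_J|^2S_J^2\qquad\text{whenever }dF=\sum_Jc_J\,dS_J.\tag{4}$$
Using only $|J|=1$ proves (i).

Under a log-concave law, affine functions satisfy $\|X\|_p\le C_p\|X\|_1$ [13]. Hence $\|S_J\|_p\le C_p|J|$. Let $\hat g(\omega)=\sum_{j=0}^{n-1}g_je^{-i\omega j}$, where $\omega\in(2\pi/n)\mathbb Z$ and $0<|\omega|\le\pi$. For $r\le R=\lfloor\pi/|\omega|\rfloor$,
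$$\sum_je^{-i\omega j}S_{[j,j+r)}=\hat g(\omega)\sum_{l=0}^{r-1}e^{i\omega l},$$
and the last sum has modulus at least $2r/\pi$. Averaging these $R$ representations gives $\hat g=\sum_{|J|\le R}c_JS_J$ with $|c_J|\le\pi/(2R|J|)$. By (4), $\mathbb E|\hat g|^2\le Cn|\omega|$. Therefore
$$\mathbb Eu_r^2\le\frac Cn\sum_{0<|\omega|\le\pi}\min(r^2|\omega|,|\omega|^{-1})\le C\log(2+|r|),$$
and [13] gives (ii).

By (i), $\operatorname{Var}\log g_j\le1/\beta$. By (ii) and the Paley–Zygmund inequality, $\mathbb P(g_j\ge1/2)\ge c>0$. So $\|\log g_j\|_2\le C$. The function $G=m^{-1}\sum_{j<m}\log g_j$ has $\sum_j(g_j\partial_jG)^2=1/m$. For such a function, the Poincaré inequality (i) implies $\mathbb Ee^{-p(G-\mathbb EG)}\le3$ when $p\le\sqrt{\beta m}$ [14]. Since $x_m/m\ge e^G$, (iii) follows. ∎

The next lemma gives the correlation between a function of one gap and a long weighted sum of gaps.

**Lemma 4.** *Let $\psi\in C^1$ have bounded derivative and $\mathbb E\psi(g_0)=0$. Put*
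$$c(r)=\mathbb E[\psi(g_0)g_r],\qquad\gamma=\frac{\mathbb E[g_0\psi'(g_0)]}{\pi\beta},\qquad\chi(\omega)=(1+2|\omega|)e^{-2|\omega|}.$$
*Let $K$ be continuous, even and exponentially decaying, with $K''$ a measure of finite total variation $\|K''\|$. Then*
$$\sum_{r\in\mathbb Z}c(r)K(r)=\frac\gamma n\sum_{\omega\in(2\pi/n)\mathbb Z}|\omega|\chi(\omega)\hat K(\omega)+O(\|K''\|).\tag{5}$$

*Proof.* All frequencies lie in $(2\pi/n)\mathbb Z$. The function $\hat c(\omega)=\sum_{r=0}^{n-1}c(r)e^{-i\omega r}$ is even and vanishes at $0$. It is bounded, by Lemma 3(i) and Cauchy–Schwarz. For $y\ge1$ and real $a$, we claim that
$$R(y,a):=\frac1n\sum_{\omega>0}\big(\hat c(\omega)-\gamma\omega\big)e^{-2\omega y-i\omega a}=\tilde O(y^{-5/2}),\tag{6}$$
uniformly in $a$.

Put $F=\sum_{j=0}^{n-1}b_j\psi(g_j)$ with $b_j=n^{-1}\sum_{0<\omega<2\pi}e^{-\omega(y+ia)+i\omega j}$. Both $\sup|b_j|$ and $\sum|b_j|^2$ are $O(1/y)$. Thus $\mathbb EF=0$ and $\|F\|_2=O(y^{-1/2})$. Also put
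$$f(x)=\frac\pi n\cot\frac{\pi(x-iy)}n=\sum_{l\in\mathbb Z}\frac1{x+ln-iy}=\frac{i\pi}n+\frac{2\pi i}n\sum_{\omega>0}e^{-\omega(y+ix)},$$
with symmetric summation over $l$. Write $\sum_{j=0}^{n-1}f(x_j)=i\pi+\Delta$ and $\Delta'=\sum_{j=0}^{n-1}f'(x_j)$.

We integrate by parts along the vector field $v_j=f(x_j)-f(0)$. There are no boundary terms, because the density vanishes on the boundary. The divergence of $v$ is $\Delta'-f'(0)$. By the identity $(\cot A-\cot B)\cot(A-B)=-1-\cot A\cot B$, the derivative of the log-density along $v$ is $-\frac\beta2(2\pi i\Delta+\Delta^2+\Delta')$. Hence
$$\mathbb E\,\partial_vF=\mathbb E\Big[F\Big(i\pi\beta\Delta+\frac\beta2\Delta^2-\Big(1-\frac\beta2\Big)\Delta'\Big)\Big].\tag{7}$$

For equally spaced levels, $\Delta$ and $\Delta'$ are $O(e^{-2\pi y})$. To compare with that case, we use Lemma 3(ii) and the bounds
$$|x_j-iy|\ge y,\qquad\frac{|j-iy|}{|x_j-iy|}\le1+\frac{|u_j|}y,\qquad\sum_{j\in\mathbb Z}\frac{\log^b(2+|j|)}{j^2+y^2}=\tilde O(y^{-1}).$$
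They give $\Delta'=\tilde O(y^{-2})$ and
$$\Delta=-\sum_{j\in\mathbb Z}\frac{u_j}{(j-iy)(x_j-iy)}+O(e^{-2\pi y})=\tilde O(y^{-1}).$$
Replacing $x_j$ by $j-1$ in the denominator costs $\tilde O(y^{-2})$. Summation by parts then yields
$$\Delta=-\sum_{j=0}^{n-1}(g_j-1)f(j)+\tilde O(y^{-2}).$$
The same bounds give
$$\partial_vF=-\sum_{j\in\mathbb Z}\frac{b_jg_j\psi'(g_j)}{(x_j-iy)(x_{j+1}-iy)}=\sum_{j=0}^{n-1}b_jg_j\psi'(g_j)f'(j)+\tilde O(y^{-3}).$$
Insert these estimates and the Fourier series of $f$ into (7). With $\hat b(\omega)=\sum_{j=0}^{n-1}b_je^{-i\omega j}$, the result is
$$\frac{2\pi^2\beta}n\sum_{\omega>0}e^{-\omega y}\,\hat b(\omega)\big(\hat c(\omega)-\gamma\omega\big)=\tilde O(y^{-5/2}).$$
For $0<\omega<2\pi$ we have $\hat b(\omega)=e^{-\omega(y+ia)}$, and larger frequencies contribute $O(e^{-2\pi y})$. This proves (6).

By Poisson summation, the left side of (5) is $n^{-1}\sum_\omega\hat c\hat K$. Since $|\hat K|\le\|K''\|/\omega^2$ and $1-\chi\le\min(1,2\omega^2)$, inserting the factor $\chi$ changes it by $O(\|K''\|)$. Finally, $\chi(\omega)=\int_1^\infty4y\omega^2e^{-2y|\omega|}dy$ and $\omega^2\hat K(\omega)=-\int e^{-i\omega a}K''(da)$. Therefore
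$$\frac1n\sum_{\omega>0}(\hat c-\gamma\omega)\chi\hat K=-\int_1^\infty4y\int R(y,a)\,K''(da)\,dy=O(\|K''\|),$$
by (6). Negative frequencies contribute the same amount. ∎

Let $L_\theta=(1-\theta)L_0+\theta L_1$ interpolate the values $\delta_{k0}$ at the integers. Here $L_1(x)=(1-|x|)_+$, and $L_0$ is the cardinal cubic spline. By (1), $L_0'(0)=0$ and $L_0'(k)=3(\sqrt3-2)^k$ for $k\ge1$.

For $K=L_0(\cdot/m)$ we have $|\hat K|\le Cm/(1+m^4\omega^4)$, so (5) is $O(1/m)$. For $K=L_1(\cdot/m)$ with $m\le n/2$, the main term of (5) is
$$\frac{2\gamma}{\pi m}\sum_{k\ge1}\chi(2\pi k/n)\,\frac{1-\cos(2\pi km/n)}k=\frac{2\gamma}{\pi m}\big(\log m+O(1)\big).$$
Indeed, the terms with $k\le n/m$ sum to $O(1)$, and so do the remaining cosine terms, by Abel summation. With $\ell=(\log m)/(\beta\pi^2)$, we obtain
$$\sum_rc(r)L_\theta(r/m)=\frac{2\theta\ell}m\,\mathbb E[g_0\psi'(g_0)]+O(1/m).\tag{8}$$
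The choice $\theta=1$, $\psi(g)=g-1$ recovers the well-known logarithmic rigidity (compare [9, 15]):
$$\operatorname{Var}u_r=\frac{2\log r}{\beta\pi^2}+O(1),\qquad1\le r\le n/2.\tag{9}$$

*Proof of Theorem 2.* By shift invariance, it suffices to average over $0\le j<m$. Denote this average by $\langle\cdot\rangle$, and write $s_j=g_j(1+D_j)$.

*Linearization.* Put $\delta_k=h_k/m-1$. By Lemma 3, $\delta_k$ and $\lambda_k-\frac12$ are $\tilde O(m^{-1})$, and $a_k-1+\delta_k=\delta_k^2a_k=\tilde O(m^{-2})$. Let $\Lambda^\circ,B^\circ$ be the matrices in (1) with all $\lambda_k=\frac12$, and solve $(2+\Lambda^\circ)\varsigma=-3B^\circ\delta$. Then
$$(2+\Lambda)(\sigma-1-\varsigma)=3B(a-1+\delta)-3(B-B^\circ)\delta-(\Lambda-\Lambda^\circ)\varsigma .$$
Each entry on the right is $\tilde O(m^{-2})$, and the inverse matrix has entries at most $2^{-|k-l|}$. Hence on the first block
$$N_{\rm av}'(x)-1=\sum_{i=0}^2\alpha_i(x/x_m)^i,\qquad\alpha_i=\alpha_i^\circ+\tilde O(m^{-2}),$$
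where the centred variables $\alpha_i^\circ=\tilde O(m^{-1})$ are defined by
$$\sum_i\alpha_i^\circ\tau^i=-\frac1m\sum_{k\in\mathbb Z}u_{km}L_\theta'(\tau-k),\qquad0<\tau<1.\tag{10}$$

Let $T_{ji}$ be the mean of $\tau^i$ over $[j/m,(j+1)/m]$. Put $t_j=(j+\frac12)/m$, $\bar u_j=(u_j+u_{j+1})/2$ and $D_j^\circ=\sum_i\alpha_i^\circ T_{ji}$. Averaging $N_{\rm av}'-1$ over $[x_j,x_{j+1}]$ gives
$$D_j=D_j^\circ+\sum_i(\alpha_i-\alpha_i^\circ)T_{ji}+\frac1m\sum_{i=1}^2i\,\alpha_i^\circ t_j^{\,i-1}(\bar u_j-t_ju_m)+\tilde O(m^{-3}).\tag{11}$$
Taylor's formula yields
$$\mathbb E\langle\varphi(s_j)\rangle-\mathbb E\varphi(g_0)=\mathbb E\langle g_j\varphi'(g_j)D_j\rangle+\tfrac12\mathbb E\langle g_j^2\varphi''(g_j)(D_j^\circ)^2\rangle+\tilde O(m^{-3}).\tag{12}$$

*The first-order term.* Interpolation at the knots gives $\langle g_jD_j\rangle=1-x_m/m$, which has mean zero. We may therefore replace $g\varphi'(g)$ by
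$$\psi(g)=g\varphi'(g)-g\,\mathbb E[g_0\varphi'(g_0)].$$
This function is centred, and $\mathbb E[g_0\psi'(g_0)]=\mathbb E[g_0^2\varphi''(g_0)]$.

By Lemma 3(i), a sum of $b$ terms $e_j\psi(g_j)$ with bounded deterministic weights has $L^2$ norm $O(\sqrt b)$. So the second term of (11) contributes $\tilde O(m^{-5/2})$, and so does the part of the third term containing $u_m$.

For the part containing $\bar u_j$, cut the block into pieces of length at most $b=\lceil m^{1/4}\rceil$. Let $j^*$ be the first index of the piece containing $j$, and write $\bar u_j=u_{j^*}+(\bar u_j-u_{j^*})$. By Hölder's inequality on each piece, the terms with $u_{j^*}$ contribute $\tilde O(m^{-2}b^{-1/2})$. The remaining average $Y=\langle e_j\psi(g_j)(\bar u_j-u_{j^*})\rangle$ depends on $m$ gaps, with $\|g_i\partial_iY\|_2\le Cb/m$. Thus $\operatorname{Var}Y\le Cb^2/m$. Since $\alpha_i^\circ$ is centred, $Y$ contributes $\tilde O(m^{-2}bm^{-1/2})$. All these errors are $o(m^{-2})$.

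It remains to evaluate the contribution of $D_j^\circ$. By (10),
$$D_j^\circ=-\sum_ku_{km}\Big[L_\theta\Big(\frac{j+1}m-k\Big)-L_\theta\Big(\frac jm-k\Big)\Big].$$
The brackets sum to zero, so we may replace $u_{km}$ by $u_{km}-u_j$. Next, $\mathbb E[\psi(g_j)(u_{km}-u_j)]=\mathbb E[\psi(g_0)u_r]$ with $r=km-j$, and $r$ runs through every integer once. Summation by parts and (8) give
$$\mathbb E\langle\psi(g_j)D_j^\circ\rangle=-\frac1m\sum_rc(r)L_\theta(r/m)=-\frac{2\theta\ell}{m^2}\,\mathbb E[g_0^2\varphi''(g_0)]+O(m^{-2}).\tag{13}$$

*The second-order term.* Expand $(D_j^\circ)^2=\sum_{i,i'}\alpha_i^\circ\alpha_{i'}^\circ T_{ji}T_{ji'}$. By Lemma 3(i), replacing $g_j^2\varphi''(g_j)$ by its mean costs $\tilde O(m^{-5/2})$. With $p_k=L_\theta'(\tau-k)$,
$$\mathbb E\langle(D_j^\circ)^2\rangle=m^{-2}\int_0^1\operatorname{Var}\Big(\sum_kp_ku_{km}\Big)d\tau+\tilde O(m^{-3}).$$
Since $\sum p_k=0$, the variance equals $-\frac12\sum_{k\ne l}p_kp_l\operatorname{Var}u_{(k-l)m}$.

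For $k\ne l$ we have $\operatorname{Var}u_{(k-l)m}=2\ell+O(|k-l|)$. For $|k-l|\le n/2m$ this is (9). For larger $|k-l|$ it follows from (9), periodicity and $n/m\ge\log m$. The $p_k$ decay exponentially, so the variance is $\ell\sum p_k^2+O(1)$. Hence
$$\mathbb E\langle(D_j^\circ)^2\rangle=\frac\ell{m^2}\int_{\mathbb R}L_\theta'^{\,2}+O(m^{-2}).\tag{14}$$

The square of (2) has integral
$$\tfrac65a_k^2-\tfrac15a_k(\sigma_k+\sigma_{k+1})+\tfrac2{15}(\sigma_k^2+\sigma_{k+1}^2)-\tfrac1{15}\sigma_k\sigma_{k+1}.$$
Summing over the blocks of $L_0$, with $\zeta=\sqrt3-2$, gives
$$\int L_0'^{\,2}=2\Big[\frac65+\frac{3\zeta}5+\frac{4-\zeta}{15}\cdot\frac{9\zeta^2}{1-\zeta^2}\Big]=\frac{21\sqrt3-24}5 .$$
Also $\int L_0'L_1'=\int L_1'^{\,2}=2$. Thus $\int L_\theta'^{\,2}-4\theta=\Gamma(\theta)$, and (12)–(14) give (3). ∎

Theorem 2 carries over to deterministic spectra through their gap ratios. This connects the unfolding-free approach of [4] with that of [1].

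**Corollary 2.** *Suppose that, for every $r$, the empirical joint law of $r$ consecutive gap ratios has the same limit as in the COE. Let $\theta=1$ or assume (H). Then, for each fixed $m$, the unfolded spacings have a limit law that does not depend on $\nu$. Its ILSD satisfies*
$$I_m(s)=I_{\rm GOE}(s)-\Gamma(\theta)\,\frac{\log m}{2\pi^2m^2}\,\frac d{ds}\big[s^2P_{\rm GOE}(s)\big]+O(m^{-2})\tag{15}$$
*as $m\to\infty$, in the sense of distributions. In particular, $I_m\to I_{\rm GOE}$, but $I_m\ne I_{\rm GOE}$ for every large $m$ if $\theta\ne\theta_*$.*

*Proof.* For $\theta=1$, the spacings in a block are continuous functions of its gap ratios. For $\theta<1$, Lemma 1 approximates them in measure, uniformly in $n$, by continuous functions of the ratios in finitely many nearby blocks. The same holds for the COE, by Lemma 3(iii). So it suffices to show that the ratios seen from the knots have the COE limit.

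Let $G_i$ be a smooth compactly supported function of the logarithms of $r$ consecutive ratios starting at $i$, minus its limiting COE mean. By Lemma 3(i), $T^{-1}\sum_{l<T}G_{i+lm}$ has COE variance at most $C/T$. By hypothesis, its empirical mean square over all $i$ has upper limit at most $C/T$. Over the knots, the upper limit is then at most $Cm/T$. Letting $T\to\infty$ shows that the mean of $G_i$ over the knots tends to zero. Now (3), with $\beta=1$ and $n\to\infty$, gives (15). ∎

The comparison with Poisson and semi-Poisson statistics is elementary. For independent gaps with these laws, linear unfolding gives $m$ times a Beta variable with parameters $(b,b(m-1))$, where $b=1$ and $b=2$ respectively. Its variance is $(m-1)/(bm+1)$, so the distortion is of order $1/m$. The much smaller distortion in (15) is due to spectral rigidity, and it is consistent with the observation in [1] that very small $m$ already reproduces the GOE. We have not tracked the constant in the remainder, so (15) is not a numerical prediction at a given small $m$.

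In summary, a spacing distribution that is independent of the unfolding parameter throughout $1\ll m\ll n$ requires an absolutely continuous IDOS. For linear interpolation, or under (H), it is equivalent to condition (b), which includes a local law, and it makes the individual spacings independent of $m$. If the unfolded law is the GOE in every subwindow, the raw law is a scale mixture that equals the GOE only for a constant DOS and is never log-normal. For random-matrix correlations, cubic-spline unfolding leaves a universal bias of order $m^{-2}\log m$, given by (3), which the blend $\theta_*$ reduces to $O(m^{-2})$. Whether the Ammann–Beenker Hamiltonian has exact GOE correlations remains open.
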